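# Restriction of Semistable Pure Sheaves to Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a pure sheaf of dimension $n$ and multiplicity $r$ on a projective scheme over an algebraically closed field, and let $1\le \ell<n$. We show that if $E$ is (semi)stable with respect to its $\ell$-truncated Hilbert polynomial, then so is its restriction to a general hypersurface of degree at least $3\rho^2+8\rho+6$, where $\rho=\lfloor r^2/4\rfloor$. This proves a conjecture of Pavel and supplies the effective bound he asked for. In particular, for $\ell=n-1$ the restriction is Gieseker (semi)stable. The bound does not depend on the characteristic, on the singularities of the support, or on the lower coefficients of the Hilbert polynomial.

## 1. Introduction

Many questions about coherent sheaves on a projective variety are answered by induction on the dimension. For semistable sheaves, such an induction needs a restriction theorem: semistability should survive passage to a general hypersurface section.

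For slope semistability of torsion free sheaves the theory is well developed. Mehta and Ramanathan [MR1, MR2] proved that (semi)stability is preserved if the degree of the hypersurface is large enough. In characteristic zero, Flenner [Fle] gave a bound for semistability that involves only the rank and the polarized variety. Langer [La1] gave bounds in every characteristic in terms of the discriminant; see [La4] for normal varieties. Pavel [Pa1] adapted Langer's method to slope (semi)stable pure sheaves.

Projective moduli spaces, however, are built from Gieseker semistability, which involves the whole Hilbert polynomial. A hypersurface section sees every coefficient except the constant term. One is therefore led to *$\ell$-semistability*, which compares the first $\ell$ coefficients after the leading one. Langer conjectured a restriction theorem for this notion ([La3], Conjecture 3.13). Pavel [Pa2] proved it for torsion free sheaves on smooth varieties, by a method that gives no bound on the degree. He left the following open, stating part (1) as a conjecture.

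**Problem 1.1** ([Pa2], Introduction).

1. Let $E$ be an $\ell$-(semi)stable pure sheaf of dimension $n>\ell$. Show that $E|_D$ is $\ell$-(semi)stable for a general divisor $D\in|\mathcal O(a)|$ when $a\gg0$.
2. Find an effective bound for $a$.

In this paper we solve both parts. Let $X$ be any projective scheme over an algebraically closed field $k$, with a very ample line bundle $\mathcal O_X(1)$. Let $E$ be a pure sheaf on $X$ of dimension $n\ge2$, with Hilbert polynomial $rt^n/n!+\cdots$. The integer $r$ is the *multiplicity* of $E$. Throughout we put
$$\rho=\lfloor r^2/4\rfloor .$$
The notions of stability are recalled in Section 2.

**Theorem 1.2.** *Let $1\le\ell<n$ and $a\ge 3\rho^2+8\rho+6$. If $E$ is $\ell$-semistable (resp. $\ell$-stable), then $E|_D$ is $\ell$-semistable (resp. $\ell$-stable) for a general $D\in|\mathcal O_X(a)|$.*

Thus Gieseker semistability on a hypersurface obeys a bound of the same kind as Flenner's: no Chern class enters.

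**Corollary 1.3.** *Let $1\le \ell<n$. There are integers $a_1,\dots,a_{n-\ell}$, depending only on $r$, such that $E$ is $\ell$-(semi)stable if and only if its restriction to a general complete intersection of these degrees is Gieseker (semi)stable.*

For slope semistability a smaller degree is enough.

**Theorem 1.4.** *If $E$ is slope semistable and $a>r^2/4$, then $E|_D$ is slope semistable for a general $D\in|\mathcal O_X(a)|$.*

We prove Theorem 1.4 first, in Section 3. As in the Grauert–Mülich theorem (see [OSS]), we differentiate a destabilizing subsheaf along a universal family of curves. As in [Fle], we then use the divisibility of degrees on the generic curve. In characteristic $p$ the derivative may vanish. We avoid this by degenerating $E$ to a Borel-fixed sheaf, a device familiar from Hilbert schemes [Har]. For such a sheaf one can extract $p$-th roots until the derivative is nonzero.

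In Section 4 we restrict $E$ to a union of many generic hypersurfaces. Reducible divisors were used in [MR1], and gluing subsheaves along intersections of divisors goes back to Maruyama [Mar]. The additional point here is that a subsheaf of maximal slope depends on at most $\rho$ parameters. It can therefore be in special position with respect to at most $\rho$ of the components.

## 2. Preliminaries

### 2.1 Semistable pure sheaves

A nonzero sheaf is *pure* of dimension $n$ if all its nonzero subsheaves have dimension $n$. We write its Hilbert polynomial as
$$P_E(t)=r(E)\Big(\frac{t^n}{n!}+\hat\mu(E)\frac{t^{n-1}}{(n-1)!}+\cdots\Big),$$
and call $\hat\mu(E)$ the *slope*. For torsion free sheaves on a fixed smooth variety, $\hat\mu$ is an increasing affine function of degree/rank. A subsheaf $F\subset E$ is *saturated* if $E/F$ is zero or pure of dimension $n$. For $F\subset E$ put
$$\Delta_F=\frac{r(F)}{r(E)}P_E-P_F .$$
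This polynomial has degree at most $n-1$. We set $\deg 0=-\infty$.

**Definition 2.1.** Let $E$ be pure of dimension $n$, and let $1\le\ell\le n$. Consider all $F\subset E$ with $0<r(F)<r(E)$.

- $E$ is *$\ell$-semistable* if each $\Delta_F$ has degree $<n-\ell$ or has positive leading coefficient.
- $E$ is *$\ell$-stable* if each $\Delta_F$ has degree $\ge n-\ell$ and positive leading coefficient.

It is enough to test saturated $F$. The case $\ell=1$ is slope (semi)stability, and $\ell=n$ is Gieseker (semi)stability. These properties are unchanged by an extension of algebraically closed fields, since a violating subsheaf is a point of a Quot scheme of finite type.

We use the following known results.

**(F1)** A pure sheaf has unique Harder–Narasimhan filtrations for Gieseker and for slope semistability. They commute with arbitrary extensions of the base field. A slope semistable sheaf has a filtration with slope stable factors of the same slope. ([HL], Sections 1.3, 1.5, 1.6.)

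**(F2)** Gieseker semistability is open in flat projective families over a noetherian base ([HL], Proposition 2.3.1). Over a base of finite type over $k$, so are $\ell$-semistability and geometric $\ell$-stability ([Pa2], Lemma 2.2).

**(F3)** In every characteristic, Gieseker semistable sheaves on $\mathbb P^N$ with a given Hilbert polynomial have a projective moduli scheme. It is a good quotient of an open subscheme of a Quot scheme. The closed orbits correspond to direct sums of stable sheaves. ([La2], Section 4; [HL], Section 4.3 in characteristic zero.)

**(F4)** The restriction of a pure sheaf on projective space to a general hypersurface is pure ([HL], Corollary 1.1.14).

### 2.2 Finite projections

Embed $X$ in $\mathbb P^N$ by $\mathcal O_X(1)$. A general linear projection gives a finite morphism $\pi$ from the scheme-theoretic support of $E$ to $\mathbb P^n$. Put $\mathcal A=\pi_*\mathcal O$. Then $\pi_*E$ is an $\mathcal A$-module, torsion free of rank $r$ over $\mathcal O_{\mathbb P^n}$. Subsheaves of $E$ correspond to $\mathcal A$-submodules of $\pi_*E$, with the same Hilbert polynomials.

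Once $\pi$ is fixed, we write $E$ for $\pi_*E$. Submodules, homomorphisms and stability then always refer to the $\mathcal A$-module structure.

For a hypersurface $D=\{f=0\}\subset\mathbb P^n$ of degree $a$ and a torsion free sheaf $Q$, put $Q_D=Q\otimes\mathcal O_D$. Its Hilbert polynomial is $P_Q(t)-P_Q(t-a)$, so
$$r(Q_D)=a\,r(Q),\qquad \hat\mu(Q_D)=\hat\mu(Q)-a/2. \tag{2.1}$$

**Lemma 2.2.** *Let $R=Q^{\vee\vee}/Q$. The largest subsheaf of $Q_D$ of dimension $\le n-2$ is isomorphic to $\ker\big(f:R(-a)\to R\big)$. In particular, $Q_D$ is pure if $D$ contains no associated point of $R$.*

*Proof.* By the snake lemma, this kernel is the kernel of $Q_D\to(Q^{\vee\vee})_D$. It has dimension $\le n-2$. The sheaf $(Q^{\vee\vee})_D$ is pure because $Q^{\vee\vee}$ satisfies Serre's condition $S_2$. ∎

Let $G\subset E$ be saturated and suppose $E_D$ is pure. Then $G_D\to E_D$ is injective. Denote the saturation of its image by $\overline{G}_D$. We have
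$$\Delta_{\overline G_D}(t)=\Delta_G(t)-\Delta_G(t-a)-\tau_{G,D}(t), \tag{2.2}$$
where $\tau_{G,D}$ is the Hilbert polynomial of the kernel in Lemma 2.2 for $Q=E/G$.

## 3. Slope semistable sheaves on complete intersection curves

Fix an integer $b>\rho$. Consider linear forms $u=(u_0,\dots,u_n)$ on $\mathbb P^N$, and forms $f_1,\dots,f_{n-1}$ of degree $b$ in $n+1$ variables.

**Definition 3.1.** A pure sheaf $E$ of dimension $n$ on $\mathbb P^N$ is *good* if there is a choice of $(u,f)$ such that $f_1(u),\dots,f_{n-1}(u)$ is an $E$-regular sequence and the resulting one-dimensional quotient of $E$ is semistable.

In a flat family of sheaves, regularity of the sequence is an open condition, and the quotients are flat where it holds. By (F2), the condition in Definition 3.1 is therefore open jointly in the sheaf and in $(u,f)$. Hence:

- goodness is open in flat families;
- goodness is invariant under $GL_{N+1}$;
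- for a good sheaf, a general $(u,f)$ works;
- an extension of good sheaves of the same slope is good.

Our aim is to show that slope semistable sheaves of multiplicity at most $r$ are good.

### 3.1 The logarithmic tangent bundle of the universal curve

Let $S_b=H^0(\mathbb P^n,\mathcal O(b))$ and $M=\ker(S_b\otimes\mathcal O\to\mathcal O(b))$. The universal complete intersection
$$Z=\{(x,f_1,\dots,f_{n-1}) : f_i(x)=0 \text{ for all } i\}\subset\mathbb P^n\times S_b^{\,n-1}$$
is the total space of $M^{\oplus(n-1)}$ over $\mathbb P^n$.

Let $K$ be the function field of $S_b^{\,n-1}$, and let $C$ be the generic fiber of $Z\to S_b^{\,n-1}$. It is a smooth, geometrically connected curve over $K$, with function field $\Lambda=k(Z)$. Since $Z$ is smooth and $\operatorname{Pic}Z=\operatorname{Pic}\mathbb P^n$, every line bundle on $C$ is of the form $\mathcal O_C(c)$.

Let $Z^{\partial}$ be the preimage in $Z$ of the union of the coordinate hyperplanes, and put $\mathcal T=T_Z(-\log Z^\partial)|_C$. The generic fiber of $\mathcal T$ is $\operatorname{Der}_k(\Lambda)$. The logarithmic tangent bundle of $\mathbb P^n$ is trivial, so there is an exact sequence
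$$0\to M|_C^{\oplus(n-1)}\to\mathcal T\to\mathcal O_C^{\oplus n}\to0. \tag{3.1}$$

**Lemma 3.2.** *Every locally free quotient $I$ of $\mathcal T$ of rank less than $b$ has $\deg I\ge0$.*

*Proof.* Let $M_C$ be the kernel of $H^0(\mathcal O_C(b))\otimes\mathcal O_C\to\mathcal O_C(b)$. Since $C$ is projectively normal, $M|_C$ is the direct sum of $M_C$ and a trivial bundle. By (3.1), $I$ has a filtration whose factors are quotients of $M_C$ or of $\mathcal O_C$. Torsion sheaves have nonnegative degree. We may therefore assume that $I$ is a locally free quotient of $M_C$, of rank $s<b$.

Write $\det I=\mathcal O_C(c)$ and $h=h^0(\mathcal O_C(b))$. The kernel $S$ of $M_C\to I$ has rank $h-s-1$, and $\det S^\vee=\mathcal O_C(b+c)$. We use a standard estimate for subbundles of kernel bundles (cf. [But]). The bundle $S^\vee$ is globally generated, so $h-s$ general sections generate it. Dualizing gives
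$$0\to S\to\mathcal O_C^{\oplus(h-s)}\to\mathcal O_C(b+c)\to0 .$$
Since $H^0(S)\subset H^0(M_C)=0$, we get $h-s\le h^0(\mathcal O_C(b+c))$.

Suppose $c<0$. Then $s\ge h-h^0(\mathcal O_C(b-1))$. The right side is the number of conditions imposed on forms of degree $b$ by a general hyperplane section of $C$. That section has $b^{n-1}\ge b$ distinct geometric points, and any $b$ of them impose independent conditions. So $s\ge b$, a contradiction. ∎

### 3.2 Equivariant sheaves

Take coordinates $x_0,\dots,x_n,y_1,\dots,y_{N-n}$ on $\mathbb P^N$. Let $T=\mathbb G_m^n$ act by scaling $x_1,\dots,x_n$.

**Proposition 3.3.** *Suppose $\operatorname{char}k=p>0$. Let $E$ be a $T$-equivariant slope semistable sheaf of dimension $n$ and multiplicity $r$, whose support is the set $\{y_1=\dots=y_{N-n}=0\}$. Then $E$ is good.*

*Proof.* Use the projection $\pi=(x_0:\dots:x_n)$. Over the open orbit of $T$ in $\mathbb P^n$ we have $E=W\otimes\mathcal O$, where $W$ is the $r$-dimensional space of invariant sections. The functions $y_j/x_0$ are invariant, so they act by constant matrices $A_j\in\operatorname{End}_k(W)$. For a field $\Lambda'\supset k$, call a subspace of $W\otimes_k\Lambda'$ *admissible* if all the $A_j$ preserve it.

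The sheaf $E$ is locally free outside the orbits of codimension at least $2$, and $C$ avoids those orbits. Near an orbit of codimension one, $E$ has a basis of $T$-eigenvectors (cf. [Kly]). Thus $V=E|_C$ is a vector bundle with generic fiber $W\otimes\Lambda$. At each closed point $v\in C$, its stalk has a basis
$$t_1e_1,\dots,t_re_r, \tag{3.2}$$
where $e_1,\dots,e_r$ is a basis of $W$ depending on $v$, and $t_i\in\Lambda^\times$. If $v\notin Z^\partial$, we take all $t_i=1$.

Put $\mu=\deg V/r$. It suffices to show that no admissible subspace of $W\otimes\Lambda$ defines a subbundle of $V$ with degree/rank greater than $\mu$. Suppose that one does.

*Step 1: an almost maximal subspace.* For $e\in\mathbb Z$ put $\Lambda_e=\Lambda^{1/p^e}$, and let $\Lambda_\infty$ be the union of these fields. A subspace $U\subset W\otimes\Lambda_\infty$ is defined over some $\Lambda_e$ with $e\ge0$. It then gives a subbundle of $\mathrm{Fr}^{e*}V$, where $\mathrm{Fr}$ is the absolute Frobenius of $C$. Define $\deg U$ as $p^{-e}$ times the degree of this subbundle. This does not depend on $e$.

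Let $d_s$ be the supremum of $\deg U$ over admissible $U$ of dimension $s$, with $d_s=-\infty$ if there is none. We have $d_s<\infty$, because $V$ embeds in a direct sum of line bundles. By assumption $d_s>s\mu$ for some $s$.

Choose a real number $\lambda>\mu$ such that $\max_s(d_s-\lambda s)$ is positive and is attained at only one value of $s$. Put $\psi(U)=\deg U-\lambda\dim U$. Take $U$ admissible of that dimension $s$, with degree close to $d_s$. Then there is $\gamma>0$ such that
$$\psi(U)>\psi(U_1)+\gamma\quad\text{for every admissible } U_1 \text{ with }\dim U_1\ne s. \tag{3.3}$$
Taking $U_1=0$ gives $\deg U>s\mu$.

The subspace $U$ is not defined over $k$. Otherwise it would be the generic fiber of a saturated equivariant submodule of $E$. That submodule would be a subbundle along $C$, and so would destabilize $E$. Since $\bigcap_e\Lambda_e=k$, there is a smallest $e\in\mathbb Z$ such that $U$ is defined over $\Lambda_e$.

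*Step 2: its derivative.* Let $\varphi$ be the automorphism $c\mapsto c^{1/p^e}$ of $\Lambda_\infty$. It maps $\Lambda$ onto $\Lambda_e$. For $\partial\in\operatorname{Der}_k(\Lambda)$, the map $\partial'=\varphi\partial\varphi^{-1}$ is a $k$-derivation of $\Lambda_e$. It acts on $W\otimes\Lambda_e$ and commutes with the $A_j$. Its second fundamental form, extended to $\Lambda_\infty$, is a linear map
$$\beta(\partial):U\to Q:=(W\otimes\Lambda_\infty)/U$$
that commutes with the $A_j$.

The map $\beta$ is $\varphi$-semilinear in $\partial$. It is nonzero, because the common kernel of the $\partial'$ on $\Lambda_e$ is $\Lambda_{e-1}$, and $U$ is not defined over $\Lambda_{e-1}$. Hence $\operatorname{Der}_k(\Lambda)/\ker\beta$ is the generic fiber $I_\eta$ of a locally free quotient $I$ of $\mathcal T$, with
$$0<\operatorname{rk}I\le s(r-s)\le\rho<b .$$
By Lemma 3.2, $\deg I\ge0$. Extending scalars, $\beta$ gives an injective $\varphi$-semilinear map $I_\eta\otimes_\Lambda\Lambda_\infty\to\operatorname{Hom}(U,Q)$.

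*Step 3: the derivative has no poles.* For a closed point $v\in C$, let $O_v\subset\Lambda_\infty$ be the valuation ring over $v$. Let $V_v$ be the $O_v$-lattice with basis (3.2). Put $U_v=U\cap V_v$ and $Q_v=V_v/U_v$. We claim that
$$\beta(\partial)(U_v)\subset Q_v\quad\text{for all }\partial\in\mathcal T_v. \tag{3.4}$$

Choose a Plücker coordinate of $U$ of minimal valuation with respect to (3.2), and let $J$ be its index set. Then $U$ has a basis
$$w_i=e_i+\sum_{l\notin J}c_{il}e_l\quad(i\in J),\qquad c_{il}\in\Lambda_e,\quad t_ic_{il}/t_l\in O_v,$$
and the $t_iw_i$ form a basis of $U_v$. Moreover
$$\beta(\partial)(t_iw_i)=\sum_{l\notin J} t_i\,\partial'(c_{il})\,e_l \pmod U .$$
So we need $t_i\partial'(c_{il})/t_l\in O_v$. There are two cases.

Case I: $v\notin Z^\partial$. Here all $t_i=1$ and $c_{il}\in O_v$. The derivation $\partial'$ preserves $O_v\cap\Lambda_e$.

Case II: $v\in Z^\partial$. Here $\partial$ is logarithmic, so it preserves $\mathcal O_{C,v}$ and its maximal ideal. It therefore does not decrease the valuation of any element of $\Lambda$. The same holds for $\partial'$ on $\Lambda_e$.

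In both cases (3.4) follows.

*Step 4: the contradiction.* Fix an effective divisor $\Gamma$ on $C$ whose degree is at least the genus. Let $z_v$ be its local equation at $v$. Since $\deg I\ge0$, Riemann–Roch shows that $(\mathrm{Fr}^{j*}I)(\Gamma)$ has a nonzero section for every $j\ge0$. This section is a nonzero element of $I_\eta\otimes\Lambda_\infty$ that lies in $I_v\otimes z_v^{-1/p^j}O_v$ for all $v$.

Apply $\beta$ to it. By (3.4) we get a nonzero linear map $h:U\to Q$, commuting with the $A_j$, such that
$$h(U_v)\subset z_v^{-\varepsilon}Q_v\quad\text{for all }v,\qquad\varepsilon=p^{-j-e}.$$
Write $\ker h=U'$ and $\operatorname{im}h=U''/U$. Both $U'$ and $U''$ are admissible, and $\dim U'<s<\dim U''$. Taking the determinant of the isomorphism $U/U'\to U''/U$ gives
$$\deg U-\deg U'\le\deg U''-\deg U+r\varepsilon\deg\Gamma .$$
On the other hand, $\dim U'+\dim U''=2s$. Adding (3.3) for $U'$ and for $U''$ gives
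$$2\deg U-\deg U'-\deg U''>2\gamma .$$
Hence $2\gamma<r\varepsilon\deg\Gamma$. This is false for large $j$. ∎

### 3.3 Degeneration to equivariant sheaves

**Proposition 3.4.** *Every slope semistable sheaf $E$ on $\mathbb P^N$ of dimension $n$ and multiplicity at most $r$ is good.*

*Proof.* Goodness is preserved by extensions, so by (F1) we may assume $E$ is slope stable. It is then Gieseker semistable.

Case I: $\operatorname{char}k>0$. Suppose $E$ is not good. In the parameter scheme of (F3), the sheaves that are not good form a nonempty closed invariant subset. Its image in the moduli scheme is closed, hence projective, and is invariant under $GL_{N+1}$. By Borel's fixed point theorem, the image contains a point fixed by the group $B$ of triangular matrices.

The closed orbit over this point lies in our closed subset. It gives a direct sum $E_0$ of stable sheaves which is not good, and which satisfies $g^*E_0\cong E_0$ for all $g\in B$. Some stable summand $E_1$ of $E_0$ is not good. The subgroup
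$$\{g\in B:\ \operatorname{Hom}(g^*E_1,E_1)\ne0\}$$
is closed and of finite index, so it equals $B$. Thus the support of $E_1$ is $B$-invariant, and is a coordinate subspace of dimension $n$. We name the coordinates as in Section 3.2.

For each $t\in T$ the space $\operatorname{Hom}(t^*E_1,E_1)$ is a line. Since $T$ is reduced, these lines form a line bundle on $T$. Its nonzero vectors form a smooth group, a central extension of $T$ by $\mathbb G_m$. Such a group is a torus, so the extension splits and $E_1$ is $T$-equivariant. This contradicts Proposition 3.3, applied with the multiplicity of $E_1$.

Case II: $\operatorname{char}k=0$. Spread $E$ out to a flat family over a finitely generated subring of $k$. By (F2), after localizing, all geometric fibers are Gieseker semistable. Those over closed points are good by Case I. Goodness is open, so $E$ is good. ∎

**Theorem 3.5.** *Let $E$ be slope semistable and $b>\rho$. For a general linear projection $\pi$ and a general hypersurface $D\subset\mathbb P^n$ of degree $b$, the module $E_D$ is slope semistable.*

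*Proof.* Take $(u,f_1)$ general, and let $D=\{f_1=0\}$. The module $E_D$ is pure by Lemma 2.2. Suppose it has a saturated submodule $F$ of larger slope. General $f_2,\dots,f_{n-1}$ form a regular sequence on $F$ and on $E_D/F$. Restriction shifts all slopes by the same constant. So $F$ destabilizes the restriction of $E$ to the curve, contrary to Proposition 3.4. ∎

The pullback of $D$ is a divisor in $|\mathcal O_X(b)|$. Theorem 1.4 now follows from (F2).

## 4. $\ell$-semistable sheaves on reducible hypersurfaces

From now on $E$ is slope semistable and $b=\rho+1$. Fix a projection $\pi$ for which Theorem 3.5 holds in both degrees $b$ and $b+1$.

We work over an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. For a hypersurface $D\subset\mathbb P^n_\Omega$ and a subfield $L$, let $L(D)$ be the field generated by the ratios of the coefficients of $D$. Hypersurfaces $D_1,\dots,D_m$ are *independent generic over $L$* if they define the generic point over $L$ of the product of their linear systems.

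### 4.1 Submodules of maximal slope

Let $Y$ be $\mathbb P^n_\Omega$ or a smooth hypersurface in it. Let $H$ be a slope semistable $\mathcal A$-module, torsion free of rank $r$ on $Y$. Call a submodule $F\subset H$ *tight* if it is saturated and is either zero or of the same slope as $H$. Then $F$ and $H/F$ are zero or slope semistable of that slope. Also, $F$ is a subbundle at every point of codimension one.

**Lemma 4.1.**

1. *Two tight submodules with the same fiber at the generic point of some prime divisor of $Y$ are equal.*
2. *If $Y$ and $H$ are defined over a field $L_0$, then every tight submodule is defined over a finitely generated extension of $L_0$ of transcendence degree at most $\rho$.*

*Proof.* (1) Let $F,F'$ be the two submodules. If $F\to H/F'$ is nonzero, its image has slope $\hat\mu(H)$. The map vanishes along a divisor, so the saturation of the image has strictly larger slope. This contradicts the semistability of $H/F'$. Hence $F\subset F'$, and $F=F'$ by symmetry.

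(2) A nonzero homomorphism between slope stable modules of equal slope induces an isomorphism of their reflexive hulls. So the space of such homomorphisms has dimension at most one. If $F$ has rank $s$, filtering $F$ and $H/F$ by stable factors gives
$$\dim\operatorname{Hom}(F,H/F)\le s(r-s)\le\rho .$$
This is the tangent space at $F$ to the Quot scheme, which is defined over $L_0$. The residue field of the point of that scheme under $F$ therefore has transcendence degree at most $\rho$ over $L_0$. ∎

We call this residue field the *field of definition* of $F$.

**Lemma 4.2.** *Let $D_1,\dots,D_m$ be independent generic over $L_0$, and let $L/L_0$ have transcendence degree at most $\rho$. After discarding at most $\rho$ of the $D_i$, the rest are independent generic over $L$.*

*Proof.* Put
$$\delta_i=\dim|D_i|-\operatorname{trdeg}\big(L(D_1,\dots,D_i)/L(D_1,\dots,D_{i-1})\big).$$
These are nonnegative integers with sum at most $\rho$. Discard the $D_i$ with $\delta_i>0$. ∎

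### 4.2 Extension of submodules

Let $D_1,\dots,D_m$ be independent generic over $k$, of degrees $b_i\in\{b,b+1\}$. Put
$$D=D_1+\dots+D_m,\qquad a=b_1+\dots+b_m .$$
Each $D_i$ is smooth, each $E_{D_i}$ is slope semistable, and $E_D$ is pure by Lemma 2.2. For $i\ne j$, the scheme $D_i\cap D_j$ is reduced of degree $b_ib_j$. The sheaf $E$ is locally free at its generic points, and these points lie on no third component.

For a saturated submodule $F\subset E_D$, let $F_i\subset E_{D_i}$ be the saturation of its image. The $F_i$ determine $F$, since they determine it at the generic points of $D$.

**Lemma 4.3.** *Let $F\subset E_D$ be a nonzero saturated submodule with $\hat\mu(F)\ge\hat\mu(E_D)$. Then every $F_i$ is tight, and $F_i,F_j$ have the same fiber at every generic point of $D_i\cap D_j$.*

*Proof.* Let $s_i$ be the rank of $F_i$. The map $F\to\bigoplus F_i$ is injective, and is an isomorphism at the generic points of $D$. So $r(F)=\sum s_ib_i$.

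Let $z$ be a generic point of $D_i\cap D_j$. The difference map from $F_i\oplus F_j$ to the fiber $E(z)$ kills $F$. Hence the cokernel of $F\to\bigoplus F_i$ has length at $z$ at least
$$\dim\big(F_i(z)+F_j(z)\big)\ge\frac{s_i+s_j}{2}.$$
The last inequality is an equality only if $F_i(z)=F_j(z)$.

Compare the coefficients of $t^{n-2}/(n-2)!$ in the Hilbert polynomials. By the semistability of the $E_{D_i}$ and by (2.1),
$$r(F)\hat\mu(F)\le\sum_i s_ib_i\Big(\hat\mu(E)-\frac{b_i}2\Big)-\sum_{i<j}b_ib_j\frac{s_i+s_j}2=r(F)\Big(\hat\mu(E)-\frac a2\Big).$$
The right side is $r(F)\hat\mu(E_D)$. So all the inequalities used are equalities, which proves the lemma. ∎

**Proposition 4.4.** *Suppose $m\ge\rho+3$, and let $F$ be as in Lemma 4.3. Then $F=\overline G_D$ for a unique tight submodule $G\subset E_\Omega$.*

*Proof.* Uniqueness follows from Lemma 4.1(1).

Let $L\supset k(D_1)$ be the field of definition of $F_1$. By Lemmas 4.1(2) and 4.2, after renumbering, $D_2$ and $D_3$ are independent generic over $L$.

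We first show that $F_2$ is defined over $L(D_2)$. Consider
$$E'=\ker\Big(E_{D_2}\to(E_{D_1}/F_1)|_{D_1\cap D_2}\Big),$$
which is defined over $L(D_2)$. The target is zero or pure by (F4), so $F_2\subset E'$ by Lemma 4.3. The sections of $E'/F_2\subset E_{D_2}/F_2$ vanish at the generic points of $D_1\cap D_2$. As in Lemma 4.1(1), every nonzero submodule of $E'/F_2$ therefore has slope less than $\hat\mu(F_2)$. So $F_2$ is the first term of the slope Harder–Narasimhan filtration of $E'$. By (F1) it is defined over $L(D_2)$. Likewise $F_3$ is defined over $L(D_3)$.

Choose $y\in(D_2\cap D_3)(\Omega)$ such that $(y,D_2,D_3)$ is a generic point over $L$ of the incidence variety
$$\{(x,D',D''):x\in D'\cap D''\}.$$
This variety is a fiber product of two projective bundles over $\mathbb P^n$. Consequently:

- $y$ is generic in $\mathbb P^n$ over $L$;
- $y$ is generic in $D_i$ over $L(D_i)$, for $i=2,3$;
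- $L(y,D_2)\cap L(y,D_3)=L(y)$.

By Lemma 4.3, $F_2(y)=F_3(y)$. This subspace of $E(y)$ is defined over both $L(y,D_2)$ and $L(y,D_3)$, hence over $L(y)\cong L(\mathbb P^n)$. It is stable under $\mathcal A$. So it is the generic fiber of a saturated submodule $G\subset E_L$.

The modules $G_{D_2}$ and $F_2$ have the same generic fiber. Since $D_2$ is generic over $L$, the module $G_{D_2}$ is saturated by Lemma 2.2. Thus $G_{D_2}=F_2$, and $G$ is tight by (2.1).

Finally put $F'=\overline G_D$. Its slope is at least $\hat\mu(E_D)$, so Lemma 4.3 applies to it, and $F'_2=F_2$. For $i\ne2$, the tight submodules $F'_i$ and $F_i$ then have the same fibers at the generic points of $D_i\cap D_2$. They are equal by Lemma 4.1(1). Hence $F'=F$. ∎

### 4.3 The restriction theorem

Let $m_0$ and $m_1$ be the numbers of components of $D$ of degree $b$ and of degree $b+1$. Let $1\le\ell<n$.

**Proposition 4.5.** *Suppose $m_0,m_1\ge\rho+1$ and $m\ge\rho+3$. If $E$ is $\ell$-semistable, then so is $E_D$.*

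*Proof.* Suppose not. Let $F$ be the first term of the Gieseker Harder–Narasimhan filtration of $E_D$. Then $\Delta_F$ has degree at least $n-1-\ell$ and negative leading coefficient. In particular $\hat\mu(F)\ge\hat\mu(E_D)$. By Proposition 4.4, $F=\overline G_D$ for a unique tight $G$. Let $L_G\supset k$ be its field of definition.

By Lemmas 4.1(2) and 4.2, all but at most $\rho$ of the $D_i$ are generic over $L_G$. So at least one component of each degree is generic over $L_G$.

Any permutation of the components that preserves degrees is induced by some $\sigma\in\operatorname{Aut}(\Omega/k)$. Such a $\sigma$ preserves $E_D$. By uniqueness it preserves $F$, and then $G$. Hence it fixes $L_G$. It follows that *every* $D_i$ is generic over $L_G$.

Thus $D$ contains no point of $\mathbb P^n$ that is algebraic over $L_G$. So it contains no associated point of $(E/G)^{\vee\vee}/(E/G)$, and $\tau_{G,D}=0$. By (2.2),
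$$\Delta_F(t)=\Delta_G(t)-\Delta_G(t-a).$$
Therefore $\Delta_G$ has degree at least $n-\ell$ and negative leading coefficient. This contradicts the $\ell$-semistability of $E$. ∎

**Proposition 4.6.** *Suppose $m_0,m_1\ge\rho+2$. If $E$ is $\ell$-stable, then so is $E_D$.*

*Proof.* By Proposition 4.5, $E_D$ is $\ell$-semistable. If it is not $\ell$-stable, it has a nonzero proper saturated submodule $F$ with $\deg\Delta_F<n-1-\ell$. Then $\hat\mu(F)=\hat\mu(E_D)$. So $F=\overline G_D$ for a tight $G$ with $0<r(G)<r$.

Since $E$ is $\ell$-stable, $\Delta_G$ has leading term $\delta t^j$ with $\delta>0$ and $j\ge n-\ell\ge1$. By (2.2), the leading term of $\tau_{G,D}$ must be $ja\delta\,t^{j-1}$.

By Lemmas 4.1(2) and 4.2, some component $D_i$ is generic over the field of definition of $G$. Put $D'=D-D_i$. The equation of $D_i$ acts injectively on $R=(E/G)^{\vee\vee}/(E/G)$. So the equations of $D$ and $D'$ have the same kernel on $R$, up to a twist. Hence $\tau_{G,D'}$ also has leading term $ja\delta\,t^{j-1}$.

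Now apply (2.2) to $D'$, which has degree $a-b_i$. The leading term of $\Delta_{\overline G_{D'}}$ is
$$j(a-b_i)\delta\,t^{j-1}-ja\delta\,t^{j-1}=-jb_i\delta\,t^{j-1}.$$
Since $j-1\ge n-1-\ell$, the module $E_{D'}$ is not $\ell$-semistable. But $D'$ satisfies the hypotheses of Proposition 4.5. This is a contradiction. ∎

*Proof of Theorem 1.2.* Every integer at least $b(b-1)$ is a nonnegative integral combination of $b$ and $b+1$. With $b=\rho+1$ we have
$$(\rho+2)(2b+1)+b(b-1)=3\rho^2+8\rho+6 .$$
So we can write $a=m_0b+m_1(b+1)$ with $m_0,m_1\ge\rho+2$.

By Propositions 4.5 and 4.6, the pullback of the corresponding $D$ is an $\Omega$-point of $|\mathcal O_X(a)|$ on which $E$ is $\ell$-semistable (resp. $\ell$-stable). The restrictions of $E$ form a flat family over the open set of divisors containing no associated point of $E$. By (F2), the required property holds on an open subset defined over $k$. We have just shown that this subset is not empty. ∎

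*Proof of Corollary 1.3.* Apply Theorem 1.2 successively $n-\ell$ times. The multiplicity before the $i$-th step is $ra_1\cdots a_{i-1}$, so each $a_i$ can be chosen in terms of $r$ alone. In dimension $\ell$, the notions of $\ell$-(semi)stability and Gieseker (semi)stability coincide.

Conversely, let $F\subset E$ be a saturated subsheaf violating Definition 2.1. A general restriction of degree $a_i$ replaces $\Delta_F(t)$ by $\Delta_F(t)-\Delta_F(t-a_i)$. So the violation persists at every step. ∎

**Remark 4.7.** We do not claim that the bound in Theorem 1.2 is optimal, but some dependence on $r$ is necessary. In characteristic zero, the kernel of $H^0(\mathcal O_{\mathbb P^n}(a))\otimes\mathcal O\to\mathcal O(a)$ is slope semistable [Fle]. It has negative degree and rank $\binom{a+n}{n}-1$. On any hypersurface of degree $a$, the equation of the hypersurface gives it a nowhere vanishing section. So the restriction is unstable.
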